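\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The isoholonomic problem for Grassmann manifolds]
{The isoholonomic problem for Grassmann manifolds \\ with application to uniqueness for optimal loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in all dimensions, the least length of a loop in a complex, real or quaternionic Grassmann manifold with prescribed holonomy in the tautological bundle.
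In the complex case we also show that every locally shortest loop with given holonomy is shortest, and that it is unique modulo the symmetries of the problem.
\end{abstract}

\maketitle

\section{Introduction}
A {\it horizontal curve} in the Stiefel manifold of orthonormal $n$-frames of $\C^{n+m}$ is a curve of frames $F(t)$ with $F^{*}\dot F = 0$.
Such a curve is a parallel frame of the {\bf tautological bundle} along a curve in the Grassmann manifold of $n$-planes.
It is also an admissible curve of a {\bf sub-Riemannian structure}, which for $n = 1$ is that of the Sasaki sphere $S^{2m+1}$.
If the $n$-plane returns to its initial position, then $F(1) = F(0)\Gamma$ for a unitary matrix $\Gamma$, the {\it holonomy} of the loop.
Montgomery's {\it isoholonomic problem} \cite{M1} asks for the least length $\ell_{m}(\Gamma)$ of a loop with holonomy $\Gamma$, and for the loops which attain it.
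In holonomic quantum computation \cite{ZR}, $\Gamma$ is the gate to be performed and $m$ is the number of auxiliary levels.

Our aim is to solve this problem for all $n$ and $m$.
The length of $F$ is $\int (\tr \dot F^{*}\dot F)^{1/2}dt$.

\begin{mainthm}\label{ThmA}
Let $n, m \geq 1$, and let $\Gamma \in U(n)$ have eigenvalues $e^{\ii\theta_{1}}, \dots, e^{\ii\theta_{n}}$, where $2\pi > \theta_{1} \geq \dots \geq \theta_{n} \geq 0$.
Then
\begin{equation}\label{formula}
\ell_{m}(\Gamma)^{2} = \sum_{\substack{1 \leq j \leq k \leq n \\ j \equiv k \ ({\rm mod}\ m)}} \theta_{k}(2\pi - \theta_{j}).
\end{equation}
\end{mainthm}

The extremals of the problem were described in \cite{M1}, where the case $n = 1$ is solved.
For $m \geq n$, Tanimura, Nakahara and Hayashi \cite{TNH} constructed an extremal loop with any given holonomy.
S\"onnerborn \cite{S} proved the inequality $\ell_{m}(\Gamma)^{2} \geq \sum_{j}\theta_{j}(2\pi - \theta_{j})$ and showed that it is sharp for $m \geq n$.
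His bound consists of the terms $j = k$ of (\ref{formula}).
The case $(n, m) = (2, 1)$ was solved by Albertini, D'Alessandro and Sheller \cite{ADS}, and results on the cut locus of Stiefel manifolds are due to Autenried and Markina \cite{AM}.
To our knowledge, neither the value $\ell_{m}(\Gamma)$ nor the optimal loops were known in general for $m < n$.
In this range the eigenvectors of $\Gamma$ have to share the auxiliary directions, and the terms $j < k$ of (\ref{formula}) are the cost of sharing.

The optimal loops are given explicitly in Subsection \ref{models}.
The argument for Theorem A also shows that there are no other local minima.
Let $Z(\Gamma)$ be the centralizer of $\Gamma$ in $U(n)$.

\begin{mainthm}\label{ThmB}
Among the horizontal curves on $[0,1]$ from a given frame $F_{0}$ to $F_{0}\Gamma$, every local minimizer of the energy in the $H^{1}$-topology is a global minimizer.
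The connected group $Z(\Gamma) \times U(m)$ acts transitively on the set of minimizers.
\end{mainthm}

The method comes from Nitta and Sekiya \cite{NS}.
They bound the length $l$ of a minimizing normal geodesic of a Sasaki manifold by the second variation of the energy within horizontal curves.
Their test fields oscillate with frequency $2\pi/l$, which makes them compatible with the horizontality constraint.
For us the Lagrange multiplier of this constraint is a matrix instead of a number.
We test with oscillating fields of rank one and of every frequency that the constraint allows.
The lowest frequency gives an estimate of Myers type, and the other frequencies then determine the multiplier completely.

Section 2 reviews the sub-Riemannian structure of Stiefel manifolds and constructs the model loops.
In Section 3 we derive the second variational formula and prove Theorem A.
Theorem B is proved in Section 4.
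Section 5 contains some consequences, including the real and quaternionic cases.
The linear algebra that we need is collected in the Appendix.

\section{Brief review of Stiefel manifolds}
\subsection{Horizontal curves}
The material of this subsection and the next is standard; see \cite{ABB} and \cite{M2}.
We write $\C^{n+m} = \C^{n} \oplus \C^{m}$ and denote by $P$ and $Q$ the orthogonal projections onto the two summands.
A matrix is {\it block diagonal} if it commutes with $P$, and {\it off-diagonal} if both of its diagonal blocks vanish.
The norm of a matrix is $\| B \| = (\tr B^{*}B)^{1/2}$.

The Stiefel manifold is $S = \{ F \in \C^{(n+m) \times n} \ | \ F^{*}F = 1 \}$.
By homogeneity we may take as base point $F_{0}$ the inclusion of $\C^{n}$.
For $\Gamma \in U(n)$, let $\Omega(\Gamma)$ be the set of horizontal curves $F \in H^{1}([0,1], S)$ with $F(0) = F_{0}$ and $F(1) = F_{0}\Gamma$.
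The {\it energy} is
\begin{equation*}
E(F) = \int_{0}^{1}\| \dot F \|^{2}dt.
\end{equation*}
The energy is at least the square of the length, with equality for curves of constant speed.
Hence $\ell_{m}(\Gamma)^{2} = \inf_{\Omega(\Gamma)}E$, and a local minimizer of the length with constant speed is a local minimizer of $E$.

For a {\it control} $w \in L^{2}([0,1], \C^{m \times n})$, define a curve $g$ in $U(n+m)$ by
\begin{equation}\label{control}
\dot g = \ii g \hat w, \quad g(0) = 1, \quad \text{where} \quad
\hat w = \begin{pmatrix} 0 & w^{*} \\ w & 0 \end{pmatrix}.
\end{equation}
Then $F = gF_{0}$ is horizontal and $\| \dot F \| = \| w \|$.
Every horizontal curve $F$ starting at $F_{0}$ arises from exactly one control.
Indeed, the last $m$ columns $G$ of $g$ are found by solving $\dot G = -F\dot F^{*}G$.
The correspondence between $w \in L^{2}$ and $F \in H^{1}$ is a homeomorphism, and we use it to identify the two.

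\subsection{The end-point map}
The map ${\rm End}(w) = g(1)F_{0}$ from $L^{2}$ to $S$ is smooth.
By (\ref{control}), a variation $\delta w$ of the control changes $g(1)$ by
\begin{equation*}
\delta g(1) = \ii \left( \int_{0}^{1} g\, \delta \hat w\, g^{*} dt \right) g(1).
\end{equation*}
The tangent vectors of $S$ at $F(1)$ are the matrices $\ii KF(1)$ with $K$ Hermitian.
The covectors at $F(1)$ are the forms $\ii KF(1) \mapsto \tr(XK)$, where $X$ is Hermitian and $Qg(1)^{*}Xg(1)Q = 0$.
If we put $B(t) = g(t)^{*}Xg(t)$, then the pull-back of this covector by ${\rm End}$ is
\begin{equation}\label{pullback}
\delta w \mapsto \int_{0}^{1}\tr(B\, \delta \hat w)dt, \quad \text{and} \quad \dot B = \ii [B, \hat w], \quad QB(1)Q = 0.
\end{equation}

\begin{defn}
A horizontal curve $F$ is {\it reduced} if there is no nonzero $v \in \C^{n}$ for which $F(t)v$ is constant.
\end{defn}

\begin{lem}\label{submersion}
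The map ${\rm End}$ is a submersion at every reduced curve.
\end{lem}
\begin{proof}
Suppose that the form (\ref{pullback}) vanishes.
Then $B(t)$ is block diagonal for all $t$.
So $\dot B$ is block diagonal while $[B, \hat w]$ is off-diagonal, and both must vanish.
It follows that $B = B_{1} \oplus 0$ is constant and $wB_{1} = 0$.
Thus $\dot F B_{1} = 0$, and $B_{1} = 0$ because $F$ is reduced.
\end{proof}

\subsection{Model loops}\label{models}
Consider a Hermitian matrix with vanishing second diagonal block,
\begin{equation}\label{X}
X = \begin{pmatrix} A & W^{*} \\ W & 0 \end{pmatrix}, \quad \text{and put} \quad \hat A = \begin{pmatrix} A & 0 \\ 0 & 0 \end{pmatrix}.
\end{equation}
The curve $g(t) = e^{\ii tX}e^{-\ii t\hat A}$ solves (\ref{control}) with $w(t) = We^{-\ii tA}$.
Hence
\begin{equation}\label{normal}
F(t) = e^{\ii tX}F_{0}\,e^{-\ii tA}
\end{equation}
is horizontal, and $E(F) = \| W \|^{2}$.

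Let $\Gamma$ and $\theta_{1} \geq \dots \geq \theta_{n}$ be as in Theorem A.
An {\it adapted basis} consists of an orthonormal basis $e_{1}, \dots, e_{n}$ of $\C^{n}$ with $\Gamma e_{j} = e^{\ii\theta_{j}}e_{j}$ and an orthonormal basis $\ve_{1}, \dots, \ve_{m}$ of $\C^{m}$.
For $r = 1, \dots, m$, put
\begin{equation*}
I_{r} = \{ j \ | \ \theta_{j} > 0,\ j \equiv r \ ({\rm mod}\ m) \}.
\end{equation*}
Apply Lemma \ref{inverse} to the angles $\theta_{j}$, $j \in I_{r}$, listed with increasing $j$.
It gives explicit numbers $a_{j} \in \R$ and $b_{j} > 0$ for $j \in I_{r}$.
Define $X$ by
\begin{equation}\label{modelX}
Xe_{j} = a_{j}e_{j} + b_{j}\ve_{r} \ \ (j \in I_{r}), \qquad
X\ve_{r} = \sum_{j \in I_{r}}b_{j}e_{j}, \qquad
Xe_{j} = 0 \ \ (\theta_{j} = 0).
\end{equation}

\begin{defn}
The curve (\ref{normal}) with $X$ given by (\ref{modelX}) is the {\it model loop} of the adapted basis.
\end{defn}

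\begin{prop}\label{modelprop}
A model loop belongs to $\Omega(\Gamma)$, and its energy is the right hand side of (\ref{formula}).
\end{prop}
\begin{proof}
By Lemma \ref{inverse}, the eigenvalues of $X$ on the span of $\ve_{r}$ and the $e_{j}$, $j \in I_{r}$, are all congruent modulo $2\pi$ to one number $c_{r}$, and $c_{r} - a_{j} \equiv \theta_{j}$.
Hence $F(1)e_{j} = e^{\ii\theta_{j}}e_{j}$ for $j \in I_{r}$.
The columns with $\theta_{j} = 0$ are constant, so $F \in \Omega(\Gamma)$.
The energy is $\sum_{j} b_{j}^{2}$, which is evaluated in (\ref{chainenergy}).
The terms of (\ref{formula}) with $\theta_{k} = 0$ vanish, so the two sums agree.
\end{proof}

\section{A length formula for loops with prescribed holonomy}
In this section we prove the following statement, which is stronger than Theorem A.

\begin{thm}\label{structure}
Every local minimizer of $E$ on $\Omega(\Gamma)$ is the model loop of some adapted basis.
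\end{thm}

Theorem A follows at once.
Indeed, $\Omega(\Gamma)$ is not empty by Proposition \ref{modelprop}.
A minimizing sequence has a subsequence converging weakly in $H^{1}$ and uniformly, and the condition $F^{*}\dot F = 0$ passes to the limit.
So a minimizer exists, and Theorem \ref{structure} and Proposition \ref{modelprop} give its energy.

It is enough to prove Theorem \ref{structure} for reduced curves, provided we also show that $1$ is then not an eigenvalue of $\Gamma$.
To see this, let $F$ be a local minimizer and let $V_{0}$ be the space of all $v \in \C^{n}$ for which $F(t)v$ is constant.
Then $\Gamma$ is the identity on $V_{0}$ and preserves its orthogonal complement $V_{1} \subset \C^{n}$.
The restriction $F|_{V_{1}}$ is a reduced horizontal curve of frames in $V_{1} \oplus \C^{m}$, with holonomy $\Gamma|_{V_{1}}$ and the same energy.
It is a local minimizer, because each of its competitors extends by the constant columns $V_{0}$ to a competitor of $F$.
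The reduced case then shows that $V_{0} = \ker(\Gamma - 1)$ and that $F$ is a model loop.

For the rest of this section, $F \in \Omega(\Gamma)$ is a reduced local minimizer, with control $w$.

\subsection{Normal geodesics}
The next proposition is the known form of the extremals \cite{M1}, \cite{TNH}.

\begin{prop}\label{extremal}
The curve $F$ has the form (\ref{normal}) for a matrix $X$ as in (\ref{X}).
The unitary matrix $U = e^{\ii X}$ is block diagonal, and $\Gamma = U|_{\C^{n}}\,e^{-\ii A}$.
\end{prop}
\begin{proof}
The differential of $E$ is $\delta w \mapsto \int_{0}^{1} \tr(\hat w\, \delta \hat w)dt$.
By Lemma \ref{submersion} and the Lagrange multiplier rule, it equals the form (\ref{pullback}) for some $X$.
Hence $B = B_{0} + \hat w$ with $B_{0}$ block diagonal.
The derivative $\dot B = \ii [B_{0}, \hat w]$ is off-diagonal, so $B_{0}$ is constant.
Since $QB(1)Q = 0$, we have $B_{0} = \hat A$ for a Hermitian matrix $A$, and $X = B(0)$ has the form (\ref{X}).
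From $g(\hat A + \hat w) = Xg$ we get
\begin{equation*}
\frac{d}{dt}\bigl( ge^{\ii t\hat A} \bigr) = \ii X ge^{\ii t\hat A},
\end{equation*}
which gives (\ref{normal}).
The last assertion is the condition $F(1) = F_{0}\Gamma$.
\end{proof}

\subsection{Second variational formula}
For an $H^{1}$-curve $Y(t)$ of Hermitian matrices, put
\begin{equation*}
\nabla Y = \dot Y + \ii [X, Y], \qquad I(Y) = \int_{0}^{1}\tr(\dot Y\, \nabla Y)dt.
\end{equation*}
We call $Y$ {\it admissible} if $Y(0) = 0$, $Y(1) = QY(1)Q$, and $\nabla Y$ is off-diagonal.

\begin{prop}\label{second}
For every admissible $Y$ there is a smooth curve $w_{s}$ in $\Omega(\Gamma)$ with $w_{0} = w$ and
\begin{equation*}
E(w_{s}) = E(w) + \frac{s^{2}}{2}I(Y) + O(s^{3}).
\end{equation*}
In particular $I(Y) \geq 0$.
\end{prop}
\begin{proof}
For any control $w_{s}$, let $g_{s}$ be the solution of (\ref{control}) and put $h_{s} = g_{s}e^{\ii t\hat A}$.
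For the control $w$ this gives $h = e^{\ii tX}$.
We have
\begin{equation}\label{hs}
-\ii h_{s}^{*}\dot h_{s} = e^{-\ii t\hat A}\hat w_{s}e^{\ii t\hat A} + \hat A,
\qquad
\int_{0}^{1}\| \dot h_{s} \|^{2}dt = 2E(w_{s}) + \| A \|^{2}.
\end{equation}
The linearization of the first equation shows that a variation $\delta w$ produces $\delta h = \ii hY$, where $Y(0) = 0$ and $\nabla Y = e^{-\ii t\hat A}\delta \hat w\, e^{\ii t\hat A}$.
The end point is fixed to first order if and only if $Y(1)P = 0$.
Thus the admissible fields correspond exactly to the kernel of $d\,{\rm End}$.
By Lemma \ref{submersion}, a given admissible $Y$ comes from a smooth curve $w_{s}$ in $\Omega(\Gamma)$.

Write $h_{s} = he^{\ii Y_{s}}$, with $Y_{s} = sY + O(s^{2})$ in $H^{1}$.
Then $Y_{s}(0) = 0$.
Since $h_{s}(1)F_{0}$ does not depend on $s$, we also have $Y_{s}(1) = QY_{s}(1)Q$.
Now
\begin{equation*}
-\ii h^{*}\dot h_{s}e^{-\ii Y_{s}} = X + \dot Y_{s} + \frac{\ii}{2}[Y_{s}, \dot Y_{s}] + O(\| Y_{s} \|^{2}\| \dot Y_{s} \|).
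\end{equation*}
Take the squared norm, use $\tr(X[Y, \dot Y]) = \tr([X, Y]\dot Y)$, and integrate.
This gives
\begin{equation*}
\int_{0}^{1}\| \dot h_{s} \|^{2}dt = \| X \|^{2} + 2\tr(XY_{s}(1)) + s^{2}I(Y) + O(s^{3}).
\end{equation*}
The second term on the right vanishes because $QXQ = 0$, and the formula follows from (\ref{hs}).
\end{proof}

It is more convenient to test with fields that are periodic up to the twist by $U$.

\begin{prop}\label{stability}
Let $Y$ be an $H^{1}$-curve of Hermitian matrices with
\begin{equation}\label{twisted}
Y(1) = U^{*}Y(0)U, \qquad P(\nabla Y)P = 0.
\end{equation}
Then
\begin{equation}\label{stabineq}
I(Y) \geq \int_{0}^{1}\| Q(\nabla Y)Q \|^{2}dt.
\end{equation}
\end{prop}
\begin{proof}
Put $J(t) = e^{-\ii tX}Y(0)e^{\ii tX}$.
Then $\nabla J = \nabla \dot J = 0$, so
\begin{equation*}
\int_{0}^{1}\tr(\dot J\, \nabla Y)dt = \tr(\dot J(1)Y(1)) - \tr(\dot J(0)Y(0)) = 0
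\end{equation*}
by (\ref{twisted}).
Hence replacing $Y$ by $Y - J$ changes neither $\nabla Y$ nor $I(Y)$, and we may assume that $Y(0) = Y(1) = 0$.

Put $K(t) = \int_{0}^{t}Q(\nabla Y)Q\,dt'$ and $Y_{1} = Y - K$.
The matrix $[X, K]$ is off-diagonal because $QXQ = 0$.
Therefore $Y_{1}$ is admissible, and
\begin{equation*}
\tr(\dot K\, \nabla Y_{1}) = 0, \qquad \tr(\dot K\, \nabla K) = \| \dot K \|^{2}.
\end{equation*}
Moreover
\begin{equation*}
\tr(\dot Y_{1} \nabla K) = \tr(\dot K\, \nabla Y_{1}) + \frac{d}{dt}\,\ii \tr(Y_{1}[X, K]).
\end{equation*}
The function $\tr(Y_{1}[X, K])$ vanishes at $t = 0$, where $K = 0$, and at $t = 1$, where $Y_{1}$ is block diagonal.
Adding the terms, we find $I(Y) = I(Y_{1}) + \int_{0}^{1}\| \dot K \|^{2}dt$.
Proposition \ref{second} completes the proof.
\end{proof}

\subsection{Splitting into blocks}
We first apply (\ref{stabineq}) to constant fields.
The eigenspaces of $U$ are invariant under $X$ and $P$.
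Choose an orthonormal basis $\ve_{1}, \dots, \ve_{m}$ of $\C^{m}$ with $U\ve_{r} = e^{\ii c_{r}}\ve_{r}$.
Let $H_{r}$ be the span of the vectors $X^{k}\ve_{r}$, $k \geq 0$.
Then $U = e^{\ii c_{r}}$ on $H_{r}$.

\begin{lem}\label{splitting}
There is an orthogonal decomposition $\C^{n+m} = H_{1} \oplus \dots \oplus H_{m}$, and $QH_{r} = \C\ve_{r}$.
If $c_{r} \equiv c_{s}$ modulo $2\pi$, then $\ve_{r}^{*}X^{k}\ve_{r} = \ve_{s}^{*}X^{k}\ve_{s}$ for all $k$.
\end{lem}
\begin{proof}
Fix an eigenspace $H$ of $U$.
In the Euclidean space of block diagonal Hermitian operators on $H$, let $\mathcal{R}$ be the subspace formed by the block diagonal parts of the operators $\ii [X, K]$, where $K$ is Hermitian on $H$.
Its orthogonal complement $\mathcal{C}$ consists of the block diagonal Hermitian operators which commute with $X$.

Suppose that $0 \oplus D \in \mathcal{R}$, and let $K$ be a corresponding operator, extended by zero.
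The constant field $Y = K$ satisfies (\ref{twisted}), and $I(Y) = 0$.
So (\ref{stabineq}) gives $D = 0$.
In other words, no nonzero Hermitian operator $D$ on $QH$ is orthogonal to all the restrictions to $QH$ of elements of $\mathcal{C}$.
Hence every Hermitian operator on $QH$ is such a restriction.
The elements of $\mathcal{C}$ commute with $QX^{k}Q$, and therefore $QX^{k}Q$ is a scalar on $QH$.

This proves the last assertion.
It also shows that the spaces $H_{r}$ are mutually orthogonal and that $QH_{r} = \C\ve_{r}$.
The orthogonal complement of their sum is an $X$-invariant subspace of $\C^{n}$.
For $v$ in this subspace, (\ref{normal}) gives $F(t)v = v$.
Since $F$ is reduced, the subspace is zero.
\end{proof}

Each $H_{r}$ is thus invariant under $P$ and $A$.
An eigenvector $e \in PH_{r}$ of $A$ with $\ve_{r}^{*}Xe = 0$ would be an eigenvector of $X$ orthogonal to $\ve_{r}$, and hence to all of $H_{r}$.
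So there is no such eigenvector, and in particular the eigenvalues of $A$ on $PH_{r}$ are simple.
Consequently $PH_{r}$ has an orthonormal basis $e^{r}_{1}, \dots, e^{r}_{q_{r}}$, where $q_{r} \geq 0$, with
\begin{equation*}
Xe^{r}_{j} = a^{r}_{j}e^{r}_{j} + b^{r}_{j}\ve_{r}, \qquad a^{r}_{1} < \dots < a^{r}_{q_{r}}, \qquad b^{r}_{j} > 0.
\end{equation*}
Lemma \ref{arrow} applies to $X|_{H_{r}}$.
The function
\begin{equation*}
M_{r}(\zeta) = \zeta - \sum_{j}\frac{(b^{r}_{j})^{2}}{\zeta - a^{r}_{j}}
\end{equation*}
has as its zeros the eigenvalues $x^{r}_{0} < \dots < x^{r}_{q_{r}}$ of $X|_{H_{r}}$, and these are all congruent to $c_{r}$ modulo $2\pi$.
Since $1/M_{r}(\zeta) = \ve_{r}^{*}(\zeta - X)^{-1}\ve_{r}$, Lemma \ref{splitting} shows that
\begin{equation}\label{sameM}
M_{r} = M_{s} \quad \text{whenever } c_{r} \equiv c_{s} \ ({\rm mod}\ 2\pi).
\end{equation}

\subsection{A proof of Theorem \ref{structure}}
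We now use oscillating fields.
The two blocks in the following lemma may coincide.

\begin{lem}\label{comparison}
Let $a = a^{s}_{j}$, and let $\zeta \neq a$ be a real number which is not a pole of $M_{r}$ and satisfies $\zeta - a \equiv c_{r} - c_{s}$ modulo $2\pi$.
Then
\begin{equation*}
(\zeta - a)M_{r}(\zeta) > 0.
\end{equation*}
\end{lem}
\begin{proof}
Write $e = e^{s}_{j}$, $b = b^{s}_{j}$, $M = M_{r}(\zeta)$ and $\nu = a - \zeta$.
By Lemma \ref{arrow} there is $y \in H_{r}$ with $Qy = \ve_{r}$ and $Xy = \zeta y - M\ve_{r}$.
Put
\begin{equation*}
T(t) = e^{\ii\nu t}\,ye^{*}, \qquad Y = T + T^{*}.
\end{equation*}
Since $U^{*}T(0)U = e^{\ii (c_{s} - c_{r})}T(0) = T(1)$, the first condition of (\ref{twisted}) holds.
Using $Xe = ae + b\ve_{s}$ and $\nu + \zeta - a = 0$, we get
\begin{equation*}
R := \dot T + \ii [X, T] = -\ii e^{\ii\nu t}\left( M\ve_{r}e^{*} + b\,y\ve_{s}^{*} \right).
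\end{equation*}
Thus $\nabla Y = R + R^{*}$ satisfies the second condition of (\ref{twisted}).

The functions $\tr(\dot TR)$ and $\tr((QRQ)^{2})$ are constant multiples of $e^{2\ii\nu t}$.
If $r \neq s$ they vanish, because $H_{r} \perp H_{s}$.
If $r = s$, then $\nu \in 2\pi\Z \setminus \{0\}$ and they have mean zero.
In both cases, since $y^{*}\ve_{r} = 1$ and $\ve_{s}^{*}e = 0$,
\begin{equation*}
I(Y) = 2\,{\rm Re}\int_{0}^{1}\tr(\dot T^{*}R)dt = -2\nu M,
\qquad
\int_{0}^{1}\| Q(\nabla Y)Q \|^{2}dt = 2b^{2}.
\end{equation*}
By (\ref{stabineq}), $(\zeta - a)M \geq b^{2} > 0$.
\end{proof}

The frequencies $\nu = \pm 2\pi$ give the estimate of Myers type.

\begin{lem}\label{Myers}
For $1 \leq j \leq q_{r}$ we have $x^{r}_{j} - x^{r}_{j-1} = 2\pi$.
The number $\varphi^{r}_{j} = x^{r}_{j} - a^{r}_{j}$ lies in $(0, 2\pi)$, and $\Gamma e^{r}_{j} = e^{\ii\varphi^{r}_{j}}e^{r}_{j}$.
\end{lem}
\begin{proof}
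We omit the index $r$.
By Lemma \ref{arrow}, $M \leq 0$ on $(a_{j}, x_{j}]$ and $M \geq 0$ on $[x_{j-1}, a_{j})$.
Lemma \ref{comparison} with $s = r$ shows that $a_{j} + 2\pi$ is not in the first interval and that $a_{j} - 2\pi$ is not in the second.
Hence $x_{j} - x_{j-1} < 4\pi$.
This difference is a positive multiple of $2\pi$, so it equals $2\pi$.
The remaining assertions follow from $x_{j-1} < a_{j} < x_{j}$ and Proposition \ref{extremal}.
\end{proof}

In particular $1$ is not an eigenvalue of $\Gamma$, and the numbers $\varphi^{r}_{j}$ are $\theta_{1}, \dots, \theta_{n}$ in some order.
It remains to find how they are distributed among the blocks.
For all $k \in \Z$, put $x^{r}_{k} = x^{r}_{0} + 2\pi k$.
Call the pair $(r, k)$ {\it active} if $1 \leq k \leq q_{r}$, and for the other pairs put
\begin{equation*}
\varphi^{r}_{k} = 2\pi \ \ (k \leq 0), \qquad \varphi^{r}_{k} = 0 \ \ (k > q_{r}).
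\end{equation*}
With this convention, Lemma \ref{arrow} gives the following rule for every $k \in \Z$ and every $\varphi \in (0, 2\pi)$ with $\varphi \neq \varphi^{r}_{k}$:
\begin{equation}\label{signrule}
M_{r}(x^{r}_{k} - \varphi) \ \text{is finite and has the sign of} \ \varphi - \varphi^{r}_{k}.
\end{equation}

Order the pairs $(r, k)$ by increasing $x^{r}_{k}$, and by increasing $r$ when these numbers coincide.
Each block contributes an arithmetic progression with step $2\pi$.
So between $(r, k)$ and $(r, k+1)$ there is exactly one pair from every other block.
Therefore {\it two pairs belong to the same block if and only if their distance in this ordering is a multiple of $m$.}

\begin{lem}\label{monotone}
If one of two pairs is active, then the value of $\varphi$ at the earlier pair is at least its value at the later one.
\end{lem}
\begin{proof}
Let $(s, j)$ be active, and let $(r, k)$ be a pair with $\varphi^{r}_{k} \neq \varphi^{s}_{j}$.
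If $x^{r}_{k} = x^{s}_{j}$, then $M_{r} = M_{s}$ by (\ref{sameM}).
This gives $k = j$ and $\varphi^{r}_{k} = \varphi^{s}_{j}$, a contradiction.
So $\zeta = x^{r}_{k} - \varphi^{s}_{j}$ satisfies
\begin{equation*}
\zeta - a^{s}_{j} = x^{r}_{k} - x^{s}_{j} \neq 0, \qquad \zeta - a^{s}_{j} \equiv c_{r} - c_{s} \ ({\rm mod}\ 2\pi).
\end{equation*}
Lemma \ref{comparison} and (\ref{signrule}) now give $(x^{r}_{k} - x^{s}_{j})(\varphi^{s}_{j} - \varphi^{r}_{k}) > 0$.
\end{proof}

An inactive pair has $\varphi \in \{0, 2\pi\}$, so by Lemma \ref{monotone} it cannot lie between two active pairs.
Hence the $n$ active pairs are consecutive.
By the same lemma, their angles are $\theta_{1}, \dots, \theta_{n}$ in this order.
Denote the corresponding vectors $e^{r}_{j}$ by $e_{1}, \dots, e_{n}$.
Two of them lie in the same block if and only if their indices are congruent modulo $m$.
After renumbering the blocks, $H_{r}$ is therefore spanned by $\ve_{r}$ and the $e_{j}$ with $j \in I_{r}$.
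By Lemma \ref{Myers} and the uniqueness in Lemma \ref{inverse}, $X$ is the matrix (\ref{modelX}) of this adapted basis.
This proves Theorem \ref{structure}, and with it Theorem A. \qed

\section{A proof of Theorem B}
By Theorem \ref{structure}, every local minimizer is a model loop.
By Proposition \ref{modelprop} and Theorem A, every model loop is a global minimizer.
So the local minimizers, the global minimizers and the model loops form one and the same set.

An element $u = u_{1} \oplus u_{2}$ of $Z(\Gamma) \times U(m) \subset U(n+m)$ acts on $\Omega(\Gamma)$ by
\begin{equation*}
(u \cdot F)(t) = uF(t)u_{1}^{-1},
\end{equation*}
and this action preserves the energy.
On curves of the form (\ref{normal}) it replaces $X$ by $uXu^{-1}$.
The numbers $a_{j}$ and $b_{j}$ in (\ref{modelX}) depend only on $m$ and the angles of $\Gamma$.
Hence $u$ sends the model loop of an adapted basis to the model loop of the image of that basis.
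Any two adapted bases differ by an element of $Z(\Gamma) \times U(m)$, so the action on the minimizers is transitive.
Finally, $Z(\Gamma)$ is a product of unitary groups and is therefore connected. \qed

\section{Concluding remarks}
Theorem A decides when the inequality of \cite{S} is sharp.
It also gives the exact diameter of a fibre of the Stiefel manifold in the Carnot-Carath\'eodory metric.

\begin{cor}
\begin{enumerate}
\item The equality $\ell_{m}(\Gamma)^{2} = \sum_{j}\theta_{j}(2\pi - \theta_{j})$ holds if and only if at most $m$ eigenvalues of $\Gamma$, counted with multiplicity, are different from $1$.
\item Write $n = dm + p$ with $0 \leq p < m$. Then
\begin{equation*}
\ell_{m}(\Gamma) \leq \pi\sqrt{\frac{(d+1)(n+p)}{2}},
\end{equation*}
with equality if and only if $\Gamma = -1$.
\end{enumerate}
\end{cor}
\begin{proof}
A term of (\ref{formula}) with $j < k$ is positive exactly when $\theta_{k} > 0$, and such a term exists exactly when $n > m$ and $\theta_{m+1} > 0$.
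This proves (1).
For (2), the sum has $(d+1)(n+p)/2$ terms.
Each satisfies $\theta_{k}(2\pi - \theta_{j}) \leq \theta_{j}(2\pi - \theta_{j}) \leq \pi^{2}$, with equality throughout only for $\theta_{j} = \theta_{k} = \pi$.
\end{proof}

The isoholonomic problem can be posed in the same way for frames in $\R^{n+m}$ or $\mathbb{H}^{n+m}$, where $\| \dot F \|^{2}$ is again the sum of the squared speeds of the $n$ columns.
We denote the least lengths by $\ell^{\R}_{m}$ and $\ell^{\mathbb{H}}_{m}$.
For $\Gamma \in Sp(n)$, let $\Gamma_{\C} \in U(2n)$ be the underlying complex matrix.

\begin{prop}\label{realcase}
We have $\ell^{\R}_{m}(\Gamma) = \ell_{m}(\Gamma)$ for $\Gamma \in O(n)$, and $\ell^{\mathbb{H}}_{m}(\Gamma)^{2} = \frac{1}{2}\ell_{2m}(\Gamma_{\C})^{2}$ for $\Gamma \in Sp(n)$.
\end{prop}
\begin{proof}
A real horizontal curve is a complex one with the same energy.
A quaternionic horizontal curve gives a complex one with $2n$ columns in $\C^{2n+2m}$ and twice the energy.
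This proves the lower bounds.

For the upper bounds we keep the fixed space of $\Gamma$ constant, so we may assume that $1$ is not an eigenvalue.
From now on $n$ and $m$ denote complex dimensions, which are even in the quaternionic case.
We shall find an antiunitary map $\sigma$ which commutes with $P$, anticommutes with the matrix (\ref{modelX}), and satisfies $\sigma^{2} = 1$ in the real case and $\sigma^{2} = -1$ in the quaternionic case.
Then $\sigma$ commutes with $g(t) = e^{\ii tX}e^{-\ii t\hat A}$, so the model loop is real or quaternionic for the structure $\sigma$.
This suffices, because elements of an orthogonal or a compact symplectic group with the same complex eigenvalues are conjugate.

Put $j^{*} = n + 1 - j$, and let $r^{*} \in \{1, \dots, m\}$ be the residue of $n + 1 - r$.
The spectrum of $\Gamma$ is invariant under conjugation, so $\theta_{j^{*}} = 2\pi - \theta_{j}$.
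By Remark \ref{reflection}, $a_{j^{*}} = -a_{j}$ and $b_{j^{*}} = b_{j}$.
For any signs $\kappa_{r} = \pm 1$, the antilinear map defined by
\begin{equation*}
\sigma e_{j} = \kappa_{r}e_{j^{*}} \ \ (j \in I_{r}), \qquad \sigma\ve_{r} = -\kappa_{r}\ve_{r^{*}}
\end{equation*}
anticommutes with $X$, and $\sigma^{2} = \kappa_{r}\kappa_{r^{*}}$ on the $r$-th block.
In the real case take $\kappa_{r} = 1$ for all $r$.
In the quaternionic case $r^{*} \neq r$, because $n$ and $m$ are even, and we take $\kappa_{r^{*}} = -\kappa_{r}$.
\end{proof}

The real case with $m = 1$ is a sharp isoperimetric inequality on the sphere.

\begin{cor}\label{sphere}
Let $\gamma$ be a closed curve of length $L$ on the unit sphere $S^{n}$.
Let $\pi \geq \alpha_{1} \geq \dots \geq \alpha_{\lfloor n/2 \rfloor} \geq 0$ be the rotation angles of the parallel transport around $\gamma$.
Then
\begin{equation*}
L^{2} \geq \sum_{j}\alpha_{j}(4\pi j - \alpha_{j}),
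\end{equation*}
and equality is attained for every choice of the angles.
\end{cor}
\begin{proof}
A horizontal frame in $\R^{n+1}$ is a parallel frame along the curve traced by its oriented unit normal, and the two have the same speed.
This curve closes up when the holonomy lies in $SO(n)$.
So we apply Proposition \ref{realcase} and (\ref{formula}) to the angles $2\pi - \alpha_{j}$ and $\alpha_{j}$ with $\alpha_{j} > 0$.
Pairs of angles of the same kind contribute $2\sum_{j \leq k}\alpha_{k}(2\pi - \alpha_{j})$, and mixed pairs contribute $(\sum_{j} \alpha_{j})^{2}$.
Their sum is the stated expression.
\end{proof}

For $n = 2$ this is the classical inequality $L^{2} \geq \alpha(4\pi - \alpha)$.
For small angles the leading term is $4\pi\sum_{j} j\alpha_{j}$.
This is the formula for the squared distance to a central element of the free step two Carnot group, which goes back to Brockett \cite{B}; see also \cite[Appendix A]{RS}.
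The assignment of the lowest frequencies to the largest angles already appears in that flat problem.

Our argument uses that the loop closes in the Grassmann manifold, since this is what makes $U$ block diagonal.
It does not determine the distance between frames which span different $n$-planes.

\appendix
\section{Some facts on arrowhead matrices}
The following facts are classical; see \cite{BG} for the inverse eigenvalue problem.
Let $q \geq 0$.
By an {\it arrowhead matrix} we mean a Hermitian operator $X$ given in an orthonormal basis $e_{1}, \dots, e_{q}, \ve$ by
\begin{equation*}
Xe_{j} = a_{j}e_{j} + b_{j}\ve, \qquad X\ve = \sum_{j}b_{j}e_{j}, \qquad a_{1} < \dots < a_{q}, \quad b_{j} > 0.
\end{equation*}
We associate with it the function $M(\zeta) = \zeta - \sum_{j}b_{j}^{2}/(\zeta - a_{j})$.

\begin{lem}\label{arrow}
If $\zeta$ is not a pole of $M$, then $y = \ve + \sum_{j}b_{j}e_{j}/(\zeta - a_{j})$ satisfies $(\zeta - X)y = M(\zeta)\ve$.
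The eigenvalues of $X$ are the zeros of $M$, and they can be numbered so that
\begin{equation*}
x_{0} < a_{1} < x_{1} < \dots < a_{q} < x_{q}.
\end{equation*}
The function $M$ is negative on $(-\infty, x_{0})$ and on each $(a_{j}, x_{j})$.
It is positive on each $(x_{j-1}, a_{j})$ and on $(x_{q}, \infty)$.\end{lem}
\begin{proof}
The first assertion is a direct computation.
On each of the $q + 1$ intervals bounded by the poles, $M$ increases strictly from $-\infty$ to $+\infty$.
So it has one zero in each interval, and these zeros account for all the eigenvalues.
\end{proof}

\begin{lem}\label{inverse}
Let $\varphi_{1}, \dots, \varphi_{q} \in (0, 2\pi)$.
There is exactly one arrowhead matrix with $x_{j} - x_{j-1} = 2\pi$ and $x_{j} - a_{j} = \varphi_{j}$ for $j = 1, \dots, q$.
It is given by
\begin{equation}\label{explicit}
x_{p} = 2\pi p - \sum_{k}\varphi_{k}, \qquad a_{j} = x_{j} - \varphi_{j}, \qquad
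b_{j}^{2} = -\frac{\prod_{p=0}^{q}(a_{j} - x_{p})}{\prod_{k \neq j}(a_{j} - a_{k})},
\end{equation}
and it satisfies
\begin{equation}\label{chainenergy}
\sum_{j}b_{j}^{2} = \sum_{1 \leq j \leq k \leq q}\varphi_{k}(2\pi - \varphi_{j}).
\end{equation}
\end{lem}
\begin{proof}
For such a matrix, $\sum_{p}x_{p} = \tr X = \sum_{j}a_{j}$ forces $x_{0} = -\sum_{k}\varphi_{k}$.
By Lemma \ref{arrow},
\begin{equation}\label{product}
M(\zeta) = \frac{\prod_{p=0}^{q}(\zeta - x_{p})}{\prod_{j=1}^{q}(\zeta - a_{j})},
\end{equation}
and taking residues gives (\ref{explicit}).
Conversely, the numbers $x_{p}$ and $a_{j}$ in (\ref{explicit}) interlace strictly and have equal sums.
So the right hand side of (\ref{product}) has negative residues and equals $\zeta + O(1/\zeta)$ at infinity.
It is therefore the function $M$ of an arrowhead matrix.

Finally, $\tr X^{2} = \sum_{j}a_{j}^{2} + 2\sum_{j}b_{j}^{2}$ gives
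\begin{equation*}
2\sum_{j}b_{j}^{2} = x_{0}^{2} + \sum_{j}(2x_{j}\varphi_{j} - \varphi_{j}^{2})
= 4\pi\sum_{j}j\varphi_{j} - \Bigl( \sum_{j}\varphi_{j} \Bigr)^{2} - \sum_{j}\varphi_{j}^{2},
\end{equation*}
which is (\ref{chainenergy}).
\end{proof}

\begin{rem}\label{reflection}
Replace $\varphi_{j}$ by $2\pi - \varphi_{q+1-j}$ for all $j$.
By (\ref{explicit}), the numbers $x_{p}$, $a_{j}$ and $b_{j}$ are then replaced by $-x_{q-p}$, $-a_{q+1-j}$ and $b_{q+1-j}$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{ABB}
A. Agrachev, D. Barilari and U. Boscain,
A comprehensive introduction to sub-Riemannian geometry,
Cambridge University Press (2020)
\bibitem{ADS}
F. Albertini, D. D'Alessandro and B. Sheller,
Sub-Riemannian geodesics in $SU(n)/S(U(n-1) \times U(1))$ and optimal control of three level quantum systems,
IEEE Trans. Automat. Control, 65, 1176--1191 (2020)
\bibitem{AM}
C. Autenried and I. Markina,
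Sub-Riemannian geometry of Stiefel manifolds,
SIAM J. Control Optim., 52, 939--959 (2014)
\bibitem{BG}
D. Boley and G. H. Golub,
A survey of matrix inverse eigenvalue problems,
Inverse Problems, 3, 595--622 (1987)
\bibitem{B}
R. W. Brockett,
Control theory and singular Riemannian geometry,
New directions in applied mathematics, Springer, 11--27 (1982)
\bibitem{M1}
R. Montgomery,
Isoholonomic problems and some applications,
Comm. Math. Phys., 128, 565--592 (1990)
\bibitem{M2}
R. Montgomery,
A tour of subriemannian geometries, their geodesics and applications,
Mathematical Surveys and Monographs, 91, Amer. Math. Soc. (2002)
\bibitem{NS}
Y. Nitta and K. Sekiya,
A diameter bound for Sasaki manifolds with application to uniqueness for Sasaki-Einstein structure,
arXiv:0906.0170 (2009)
\bibitem{RS}
L. Rizzi and U. Serres,
On the cut locus of free, step two Carnot groups,
Proc. Amer. Math. Soc., 145, 5341--5357 (2017)
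\bibitem{S}
O. S\"onnerborn,
Estimate of the time required to perform a nonadiabatic holonomic quantum computation,
Phys. Rev. A, 110, 012619 (2024)
\bibitem{TNH}
S. Tanimura, M. Nakahara and D. Hayashi,
Exact solutions of the isoholonomic problem and the optimal control problem in holonomic quantum computation,
J. Math. Phys., 46, 022101 (2005)
\bibitem{ZR}
P. Zanardi and M. Rasetti,
Holonomic quantum computation,
Phys. Lett. A, 264, 94--99 (1999)
\end{thebibliography}

\end{document}
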